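\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{An elementary classification of four-dimensional anti-self-dual gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen and Wang's classification of complete half conformally flat gradient Ricci solitons in dimension four. The steady and shrinking cases both follow from the monotonicity of one Ricci eigenvalue along a geodesic. The classification of locally conformally flat solitons is not used, and no curvature bound is assumed.
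\end{abstract}

\section{Introduction.}

Singularities of Hamilton's Ricci flow are often modelled on self-similar solutions \cite{Ha}. A Riemannian manifold $(M,g)$ with a smooth function $f$ is a \emph{gradient Ricci soliton} if
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\rho g
\end{equation}
for a constant $\rho$. We consider steady ($\rho=0$) and shrinking ($\rho>0$) solitons. All manifolds are connected, and they are oriented when we speak of the halves $W^\pm$ of the Weyl tensor.

The basic steady example is Bryant's rotationally symmetric soliton on $\mathbb R^n$ \cite{Br}. Cao and Chen \cite{CC1} proved that it is the only non-flat complete noncompact one that is locally conformally flat; see also Catino--Mantegazza \cite{CM}. The proof in \cite{CC1} uses a local pinching estimate of Hamilton--Ivey type, Hamilton's strong maximum principle for the curvature operator, and the classification of holonomy groups.

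Shrinking solitons with $W=0$ were classified by Zhang \cite{Zh2}, who combined that pinching estimate with the results of Ni--Wallach \cite{NW} and Petersen--Wylie \cite{PW}. A second route uses weighted integral estimates for the curvature \cite{FG,MS}. A third, indicated in \cite{CC1}, ends with Kotschwar's theorem on rotationally symmetric solitons \cite{Ko}, proved by a phase space analysis and the convergence theorem of B\"ohm and Wilking.

In dimension four, Chen and Wang \cite{CW} showed that it is enough to assume $W^+=0$. The purpose of this note is a direct proof of their two theorems.

\begin{thm}\label{steady}
A complete four-dimensional gradient steady Ricci soliton with $W^+=0$ is either Ricci flat or, up to scaling, isometric to the Bryant soliton.
\end{thm}

\begin{thm}\label{shrinking}
A complete four-dimensional gradient shrinking Ricci soliton with $W^+=0$ is, up to scaling, isometric to $\mathbb R^4$, $S^4$, $\mathbb{CP}^2$, or a finite quotient of $S^3\times\mathbb R$.
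\end{thm}

The first version of \cite{CW} assumed bounded curvature in Theorem \ref{shrinking}. This is known to be unnecessary \cite{CC2}. For extensions to other conditions on the curvature, see \cite{CC2,CY,LY,WWW}.

The proofs in \cite{CW,CC2} show that a soliton which is not Einstein has $W^-=0$ as well, and then appeal to the classifications above. We omit both steps. As in \cite{CW}, we begin by showing that the Ricci eigenvalues are $\lambda,\mu,\mu,\mu$. Along the gradient lines of $f$, which are geodesics, the pair $(\lambda-\mu,\lambda')$ solves a linear system with nonnegative off-diagonal coefficients. Reversing the geodesic changes the sign of $\lambda'$ but not that of $\lambda-\mu$. So if both are nonzero, we can choose the direction in which they have the same sign, and then they keep it forever. Thus $\lambda$ is monotone on a half-line, and both theorems come from looking at its limit (Lemma \ref{key}).

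No pinching estimate, integral estimate or analyticity is needed. Beyond textbook material, we quote only the inequality $R\ge0$ and the theorems of Bryant and Hitchin that identify the models. All three are used in \cite{CW} too.

\begin{rmk}
Lemma \ref{eigen} is due to Chen and Wang, who built on an idea of Cao and Chen \cite{CC1}. Our proof is their Cotton tensor computation, shortened by the use of quaternions. The umbilicity and constant mean curvature of the level sets of $f$, contained in Lemma \ref{equations}, also come from \cite{CC1,CW}. On a warped product $dr^2+\varphi^2g_{S^3}$, the system \eqref{system} is the soliton form of the linear equation that Angenent and Knopf \cite{AK} found for the pinching quantity $\varphi^2(\lambda-\mu)$ in their study of neckpinches. Invariant regions for differentiated soliton equations appear, in other variables, in \cite{Ko}. The contribution of this note is Lemma \ref{key} and the deduction of both theorems from it.
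\end{rmk}

\section{Proof of Theorem \ref{steady}.}

In the lemmas of this section, $(M^4,g,f)$ is a complete solution of \eqref{soliton} with $W^+=0$ and $\rho\ge0$. Indices refer to an orthonormal frame, with $R_{1212}$ a sectional curvature. We use the standard identities
\begin{gather}
\nabla_iR_{jk}-\nabla_jR_{ik}=-R_{ijkl}\nabla_lf,\qquad \nabla R=2\Ric(\nabla f),\label{basic}\\
\Delta R-\langle\nabla f,\nabla R\rangle=2\rho R-2|\Ric|^2.\label{laplace}
\end{gather}
The first is the Ricci identity for $f$, the second is its trace, and the third is the divergence of the second.

\begin{lem}\label{eigen}
At a point where $\nabla f\ne0$, put $\nu=\nabla f/|\nabla f|$. Then there are numbers $\lambda,\mu$ such that
\begin{equation}\label{ricci}
\Ric=\lambda\,\nu\otimes\nu+\mu\,(g-\nu\otimes\nu).
\end{equation}
\end{lem}

\begin{proof}
Recall that in dimension four
\begin{gather*}
R_{ijkl}=W_{ijkl}+\tfrac12(R_{ik}g_{jl}+R_{jl}g_{ik}-R_{il}g_{jk}-R_{jk}g_{il})-\tfrac R6(g_{ik}g_{jl}-g_{il}g_{jk}),\\
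-2\nabla_lW_{ijkl}=\nabla_iR_{jk}-\nabla_jR_{ik}-\tfrac16(g_{jk}\nabla_iR-g_{ik}\nabla_jR).
\end{gather*}
Let $J$ be a self-dual $2$-form, acting on vectors by $(Jv)_i=J_{ij}v_j$. Since $W^+=0$ and $\Lambda^+$ is parallel, $J_{ij}W_{ijkl}$ and $J_{ij}\nabla_lW_{ijkl}$ vanish. Contracting the second formula with $J_{ij}$, and using \eqref{basic} and the first formula, we get
\[
0=-\bigl(\Ric J+J\Ric-\tfrac R3J\bigr)\nabla f+\tfrac23J\Ric(\nabla f).
\]
That is, $\Ric(J\nu)=Jw$, where $w=\frac13(R\nu-\Ric(\nu))$ does not depend on $J$.

Take a basis $J_1,J_2,J_3=J_1J_2$ of $\Lambda^+$ consisting of anticommuting orthogonal complex structures. Then $J_1\nu,J_2\nu,J_3\nu$ is a basis of $\nu^\perp$. By the symmetry of $\Ric$,
\[
0=\langle J_1w,J_2\nu\rangle-\langle J_2w,J_1\nu\rangle=-2\langle w,J_3\nu\rangle,
\]
and cyclically. Hence $w=\mu\nu$ for some $\mu$. So $\Ric=\mu$ on $\nu^\perp$, and $\Ric(\nu)=(R-3\mu)\nu$.
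\end{proof}

Consider the open sets
\[
U=\{\Ric\ne\tfrac R4g\},\qquad \Omega=U\cup\{\nabla f\ne0\}.
\]
On an open set where $f$ is constant we have $\Ric=\rho g$, so the regular points of $f$ are dense in $\Omega$. By Lemma \ref{eigen} and continuity, $\Ric$ has a triple and a simple eigenvalue at every point of $U$. The simple eigenline is smooth and contains $\nabla f$. Thus on all of $\Omega$ we have a smooth unit vector field $\nu$, defined up to sign, such that \eqref{ricci} holds and $\nabla f=f'\nu$. Here and below a prime denotes the derivative along $\nu$. Put
\[
\delta=\lambda-\mu,\qquad h=\tfrac13\dv\nu,
\]
and note that $|\Ric-\frac R4g|^2=\frac34\delta^2$.

\begin{lem}\label{equations}
On $\Omega$ we have $\nabla\nu=h(g-\nu\otimes\nu)$. In particular, the integral curves of $\nu$ are geodesics. Moreover,
\begin{gather}
f''=\rho-\lambda,\qquad hf'=\rho-\mu,\qquad R'=2\lambda f',\label{potential}\\
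\nabla h=h'\nu,\qquad h'=-h^2-\tfrac13\lambda,\label{riccati}\\
\delta'=-2h\delta+\tfrac23\lambda',\qquad \lambda''=12h^2\delta+(f'-h)\lambda'.\label{system}
\end{gather}
\end{lem}

\begin{proof}
Equation \eqref{soliton} reads $X(f')\nu+f'\nabla_X\nu=\rho X-\Ric(X)$. Its components along $\nu$ and $\nu^\perp$ give $f''=\rho-\lambda$ and $f'\nabla\nu=(\rho-\mu)(g-\nu\otimes\nu)$. Hence $hf'=\rho-\mu$, and $\nabla\nu=h(g-\nu\otimes\nu)$ where $f'\neq0$, so by density on all of $\Omega$. The formula for $R'$ is in \eqref{basic}.

The Ricci identity $R_{jk}\nu_k=\nabla_i\nabla_j\nu_i-\nabla_j\nabla_i\nu_i$ now becomes
\[
\lambda\nu=-2\nabla h-(h'+3h^2)\nu,
\]
which gives \eqref{riccati}. The $\nu$-component of $\dv\Ric=\frac12\nabla R$ is
\begin{equation}\label{bianchi}
\lambda'+3h\delta=\tfrac12R'=\lambda f'.
\end{equation}
Since $R=4\lambda-3\delta$, the first equality gives the formula for $\delta'$. Finally, differentiating $\lambda'=\lambda f'-3h\delta$ yields
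\begin{align*}
\lambda''&=\lambda'f'+\lambda(\rho-\lambda)+(3h^2+\lambda)\delta+6h^2\delta-2h\lambda'\\
&=(f'-2h)\lambda'+9h^2\delta+\lambda(\rho-\mu),
\end{align*}
and $\lambda(\rho-\mu)=h\lambda f'=h\lambda'+3h^2\delta$ by \eqref{potential} and \eqref{bianchi}.
\end{proof}

To make use of \eqref{system} we need one general fact about solitons.

\begin{prop}[B.-L. Chen \cite{Ch}; see also \cite{Zh1}]\label{nonneg}
Every complete gradient steady or shrinking Ricci soliton has $R\ge0$.
\end{prop}

\begin{lem}\label{key}
\leavevmode
\begin{enumerate}
\item If $\lambda'\ne0$ at a point $q\in U$, then $\rho=0$ and $0<\lambda<\mu$ at $q$.
\item If $\lambda'=0$ on an open subset of $U$, then $h=0$, $\lambda=0$ and $\mu=\rho$ on that subset.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\epsilon=\pm1$ be the sign of $\delta(q)$, and choose the sign of $\nu$ so that $\epsilon\lambda'(q)>0$. Let $\gamma:[0,\infty)\to M$ be the geodesic with $\dot\gamma(0)=\nu(q)$, and let $[0,T)$ be the maximal interval on which it stays in $U$. On this interval $\epsilon\delta>0$, and we may take $\nu=\dot\gamma$. The second equation of \eqref{system} gives $(\epsilon\lambda')'\ge(f'-h)\epsilon\lambda'$. Therefore $\epsilon\lambda'>0$ on $[0,T)$, and then the first equation gives
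\[
|\delta|'\ge-2h|\delta|.
\]
Suppose $T<\infty$. Then $\lambda$ is bounded on $[0,T)$, so $h$ is bounded above by \eqref{riccati}, and $|\delta|$ is bounded away from zero. This gives $\gamma(T)\in U$, a contradiction. So $T=\infty$, and $\lambda$ is strictly monotone on $[0,\infty)$, with a limit $\ell\in[-\infty,\infty]$.

If $\ell>0$, then eventually $h'\le-h^2-c$ for some $c>0$, and $h$ blows up in finite time, which is impossible. If $\ell<0$, then \eqref{potential} gives $f'\to\infty$ and $R'\to-\infty$, contrary to $R\ge0$. Hence $\epsilon\lambda$ increases to $0$, and so it is negative. The case $\epsilon=1$ would mean $\mu<\lambda<0$, again contrary to $R\geq0$. Thus $\epsilon=-1$, that is,
\[
0<\lambda<\mu\quad\text{and}\quad\lambda'<0\quad\text{along }\gamma.
\]
If $\rho>0$, then $f'\to\infty$ by \eqref{potential}, while $h$ decreases by \eqref{riccati}. So eventually $f'-h>0$, and $\lambda''<0$ by \eqref{system}. But a concave, strictly decreasing function on a half-line cannot stay positive. Hence $\rho=0$.

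(2) The second equation of \eqref{system} gives $h^2\delta=0$, so $h=0$. Then $\lambda=0$ by \eqref{riccati}, and $\mu=\rho$ by \eqref{potential}.
\end{proof}

We will recognize the Bryant soliton, and later $\mathbb R^4$, by the usual argument in polar coordinates.

\begin{lem}\label{polar}
Suppose that $f$ has exactly one critical point $o$, and that near $o$ the field $\nabla f$ is tangent to the radial geodesics. Then $\exp_o$ is a diffeomorphism, and in polar coordinates
\[
g=dr^2+\varphi(r)^2g_{S^3},\qquad f=f(r),\qquad \nu=\partial_r,\qquad h=\varphi'/\varphi.
\]
\end{lem}

\begin{proof}
On $M\setminus\{o\}$ take $\nu=\pm\nabla f/|\nabla f|$, pointing away from $o$ near $o$. A unit speed geodesic leaving $o$ is an integral curve of $\nu$ until it returns to $o$. It never returns, because $f$ is strictly monotone along it. By the uniqueness of integral curves $\exp_o$ is injective, and by completeness it is surjective.

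Pull everything back by $\exp_o$ to $(0,\infty)\times S^3$. By the Gauss lemma, $g$ becomes $dr^2+g_r$ and $\langle\nu,\cdot\rangle$ becomes $dr$. As $\nabla f$ and $\nabla h$ are multiples of $\nu$, both $f$ and $h$ depend only on $r$. The formula for $\nabla\nu$ gives $\partial_rg_r=2h(r)g_r$, so $g_r=\exp(2\int_1^rh)\,g_1$. Since $r^{-2}g_r\to g_{S^3}$ as $r\to0$, the tensor $g_1$ is a positive constant multiple of $g_{S^3}$. This proves the formula for $g$, and shows that $\exp_o$ is nonsingular.
\end{proof}

\begin{thm}[Bryant \cite{Br}; see {\cite[Chapter 1, Section 4]{Chow}}]\label{bryant}
Up to scaling, there is exactly one complete non-flat gradient steady soliton metric on $\mathbb R^4$ with $g=dr^2+\varphi(r)^2g_{S^3}$ and $f=f(r)$. It is called the Bryant soliton.
\end{thm}

\begin{proof}[Proof of Theorem \ref{steady}]
Here $\rho=0$. If $U$ is empty, then $R$ is constant by Schur's lemma, and $\Ric=0$ by \eqref{laplace}.

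Suppose that $U$ is not empty. By Lemma \ref{key}(2), $\lambda'$ cannot vanish on a nonempty open subset of $U$, since we would have $\lambda=\mu=0$ there. So Lemma \ref{key}(1) and continuity give $0\le\lambda<\mu$ on $U$. Outside $U$ we have $\Ric=\frac R4g\ge0$. Hence $\Ric\ge0$ on $M$, and $f$ is concave. Since $R>0$ on $U$, the strong maximum principle applied to \eqref{laplace} gives $R>0$ on $M$. Thus $\mu\ge R/4>0$ on $\Omega$.

Let $q$ be a regular point of $f$, and follow the geodesic from $q$ in the direction $\nu=\nabla f/|\nabla f|$. Until it meets a critical point, we have $h=-\mu/|\nabla f|<0$ and $(1/h)'\ge1$ by \eqref{potential} and \eqref{riccati}. So it must meet a critical point, after a time at most
\begin{equation}\label{time}
-1/h(q)\le4|\nabla f|(q)/R(q).
\end{equation}
Let $o$ be a critical point. It lies outside $U$, because $hf'=-\mu\ne0$ on $U$. Hence $\nabla^2f=-\frac R4g<0$ at $o$, and by concavity $f$ has no other critical point. For $q$ near $o$, the bound \eqref{time} is smaller than the injectivity radius at $o$, so $\nabla f(q)$ is radial. Lemma \ref{polar} and Theorem \ref{bryant} finish the proof.
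\end{proof}

\section{Proof of Theorem \ref{shrinking}.}

Now let $\rho>0$. For the Einstein case we quote the following.

\begin{thm}[Hitchin; see {\cite[Theorem 13.30]{Be}}]\label{hitchin}
A compact oriented Einstein four-manifold with positive scalar curvature and $W^+=0$ is, up to scaling, isometric to the round $S^4$ or to $\mathbb{CP}^2$ with the Fubini--Study metric.
\end{thm}

\begin{proof}[Proof of Theorem \ref{shrinking}]
Suppose first that $U$ is not empty. By Lemma \ref{key}(1), $\lambda'$ vanishes on $U$. By Lemma \ref{key}(2), $h=0$, $\lambda=0$ and $\mu=\rho$ on $U$. In particular $|\Ric-\frac R4g|$ is a positive constant on $U$, so $U$ is closed and $U=M$. Since $\nabla\nu=0$, de Rham's theorem splits the universal cover as $N^3\times\mathbb R$. The factor $N^3$ is Einstein with constant $\rho$, hence a round sphere. The lift of $f$ depends only on the second factor and satisfies $f''=\rho$, so it attains its minimum on exactly one slice $S^3\times\{t_0\}$. The deck group preserves this compact set and is therefore finite.

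If $U$ is empty, then $R$ is constant, and \eqref{laplace} gives $\Ric=\rho g$ or $\Ric=0$. In the first case $M$ is compact by Myers' theorem, and Theorem \ref{hitchin} applies. In the second case $\nabla^2f=\rho g$. Then $f$ has a unique critical point $o$, and $\nabla f=\rho t\,\dot\gamma(t)$ along every unit speed geodesic $\gamma$ leaving $o$. Lemma \ref{polar} applies with $h=\rho/f'=1/r$. As $\varphi'(0)=1$, we get $\varphi=r$, and $M$ is the flat $\mathbb R^4$.
\end{proof}

\begin{rmk}
The hypothesis $W^+=0$ entered only through Lemma \ref{eigen} and Theorem \ref{hitchin}. If a soliton of dimension $n\ge3$ satisfies \eqref{ricci} at the regular points of $f$, then with $h=\frac1{n-1}\dv\nu$ the system \eqref{system} becomes
\[
\delta'=-2h\delta+\tfrac{n-2}{n-1}\lambda',\qquad \lambda''=4(n-1)h^2\delta+\bigl(f'-(n-3)h\bigr)\lambda'.
\]
The signs are unchanged, so Lemma \ref{key} holds with the same proof. This covers the steady and shrinking solitons with vanishing $D$-tensor, which were classified in \cite{CC2,CY}.
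\end{rmk}

\end{document}
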